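# A short proof of the relative accuracy of the bootstrap for the serial correlation coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field and Robinson (2013) state that the residual bootstrap approximates the tail of the serial correlation coefficient of an AR(1) process at $\rho+h$ with relative error $O_P(nh^4+1/n)$, for $0\le h=O(n^{-1/4})$, conditionally on a regularity event. We derive this rate, on the whole range, from two estimates for one moment generating function. We also correct the statement. With the original regularity event it is false under some of the stated moment assumptions; we refute those cases and prove the others. With a simpler event it holds in every case.

## 1. Results

Let $\varepsilon_1,\varepsilon_2,\dots$ be i.i.d. with a law $F$ that has a density, mean $0$, variance $1$ and a finite eighth moment. Fix $|\rho|<1$ and put $v=1/(1-\rho^2)$. Define
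$$X_1=\sqrt v\,\varepsilon_1,\qquad X_i=\rho X_{i-1}+\varepsilon_i,\qquad 
R=\frac{\sum_{i=2}^nX_{i-1}X_i}{X_1^2/2+\sum_{i=2}^{n-1}X_i^2+X_n^2/2}.$$
The bootstrap repeats this construction with innovations drawn from the residuals $\varepsilon_2,\dots,\varepsilon_n$, standardized to mean $0$ and variance $1$. Stars denote bootstrap quantities. Throughout,
$$u=\rho+h,\qquad 0\le h\le Hn^{-1/4},$$
where $H$ is any fixed constant.

### Previous work

Daniels [3] treated Gaussian errors. Bose [2] proved second-order absolute accuracy of the bootstrap in autoregressions. Relative errors for bootstrapped means were studied by Hall [7], Robinson and Skovgaard [12] and, for heavy tails, Wood [13].

For $R$, the best result I know is that of Field and Robinson [4]. For $n=2m+1$, let
$$Y_j=\frac1{m+1}\sum_{i=0}^mX_{2i+1}^j,\qquad \mathcal E=\{Y_2>c_2,\ Y_8<c_8\}.$$
The constants are unspecified in [4]. So that $P(\mathcal E)\to1$, we take any $0<c_2<\pi_2(F)$ and $c_8>\pi_8(F)$, where $\pi_j(F)$ is the $j$th moment of the stationary process. Theorem 2 of [4] asserts, for $u\ge0$ (hence $\rho\geq0$), that
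$$\frac{P^*(R^*>u\mid\mathcal E^*)}{P(R>u\mid\mathcal E)}=1+O_P(nh^4+1/n).\tag{1}$$
It considers three assumptions: eight moments, sixteen moments, and bounded errors.

The argument in [4] conditions on the odd observations and develops a conditional saddle-point approximation. It then smooths the bootstrap, expands two random saddle points, averages over the conditioning and removes the smoothing. Three ingredients are deferred to a supplement. I know of no other proof. The recent moderate deviation theorems for dependent sums in [8, 9] have remainders of order at least $n^{-1/2}$, so they do not give (1).

### What is new

**Theorem 1.** Fix $\beta>0$ and let $\mathcal T=\{\max_{i\le n}|\varepsilon_i|\le\beta n^{1/8}\}$. For every $|\rho|<1$, uniformly in $0\le h\le Hn^{-1/4}$,
$$\frac{P^*(R^*>u)}{P(R>u\mid\mathcal T)}=1+O_P(nh^4+1/n).$$
Moreover $P(\mathcal T)=1-o(1)$, and $P(\mathcal T)=1-o(1/n)$ if $E\varepsilon_1^{16}<\infty$. For bounded errors, $P(\mathcal T)=1$ for large $n$, so no conditioning is needed.

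With probability tending to one, $P^*(\mathcal T^*)=1$. Thus Theorem 1 is (1), with the same rate, range and moment assumption, and with $\mathcal T$ in place of $\mathcal E$.

**Theorem 2.** Statement (1), with the original event $\mathcal E$, holds uniformly in $h$ in each of these cases:

- (a) $0<\rho<1$ and $E\varepsilon_1^{16}<\infty$;
- (b) $\rho=0$ and $Ee^{c|\varepsilon_1|}<\infty$ for some $c>0$;
- (c) $|\rho|<1$ and the errors are bounded.

For every $|\rho|<1$, $P(\mathcal E)=1-o(1)$ under eight moments and $P(\mathcal E)=1-O(1/n)$ under sixteen.

**Theorem 3.** Statement (1) is false for $\rho=0$ and standardized Student errors with any number $p>9$ of degrees of freedom. For $0<\rho<1$ it is false for a law with a density and eleven finite moments.

So the theorem of [4] cannot be proved exactly as printed, but all of its cases are settled:

| | 8 moments | 16 moments | bounded |
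|---|---|---|---|
| $\mathcal E$, $\rho>0$ | false | true | true |
| $\mathcal E$, $\rho=0$ | false | false | true |
| $\mathcal T$, any $\rho$ | true | true | true |

The proofs show that Theorems 2 and 3 are unchanged if the bootstrap probability in (1) is left unconditioned. I do not determine the exact moment threshold in case (a).

The main proof occupies Sections 2 and 3. Its idea is that, to the required accuracy, the moment generating function depends on the error law only through its third moment. The true and empirical laws can therefore be compared directly, with no saddle-point expansion and no smoothed bootstrap. Section 4 passes from $\mathcal T$ to $\mathcal E$. Section 5 gives the counterexamples and is not needed for Theorems 1 and 2.

The techniques are classical: Cramér's tilting, Nagaev's transfer operator [10], conditioning on gaps as in Götze and Hipp [6], and Weyl differencing as used by Götze [5]. We quote three standard inequalities.

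- *Esseen* [11, Ch. V]. Let $d_K$ be the supremum distance between distribution functions. If two laws have characteristic functions $\psi_1,\psi_2$ and the second has a continuous density bounded by $D$, then $d_K\le C\int_{-N}^N|\psi_1-\psi_2|\,|t|^{-1}dt+CD/N$ for every $N>0$.
- *Bounded differences* [1]. If changing one of $n$ independent arguments changes $f$ by at most $c$, then $P(|f-Ef|>t)\le2e^{-2t^2/(nc^2)}$.
- *Efron–Stein* [1], used only in Section 5. We have $\operatorname{Var}f\le\frac12\sum_iE(f-f^{(i)})^2$, where $f^{(i)}$ has its $i$th argument resampled.

## 2. Two estimates for the moment generating function

Put $\theta=h+n^{-1/2}$. Then $n\theta^4\asymp nh^4+1/n$, and this quantity is bounded. Fix $q\in(|\rho|,1)$.

The event $\{R>u\}$ is $\{S>0\}$, where
$$S=\sum_{i=2}^n\Big\{X_{i-1}X_i-\frac u2(X_{i-1}^2+X_i^2)\Big\}
=\frac u2X_1^2+\sum_{i=2}^n(X_{i-1}\varepsilon_i-hX_{i-1}^2)-\frac u2X_n^2.\tag{2}$$
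Expanding the second form in the innovations gives
$$S=\sum_{i\le j}a_{ij}\varepsilon_i\varepsilon_j,\qquad |a_{ij}|\le Cq^{j-i},\qquad a_{j,j+1}=1+o(1)\ \text{ uniformly for }2\le j\le n/2.\tag{3}$$

Fix a constant $A$. Call an innovation law $G$, which may depend on $n$, *admissible* if
$$|\varepsilon|\le b:=An^{1/8},\qquad |E\varepsilon|\le An^{-3/4},\qquad E\varepsilon^2=1,\qquad E\varepsilon^8\le A,\tag{4}$$
$$\chi(t):=E\cos\{t(\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)\}\le1-\min(t^2,1)/A\qquad(|t|\le n).\tag{5}$$
Admissible laws may be discrete. Until the proof of Theorem 1, the innovations have an admissible law, $n$ is large, and all constants are uniform in $G$ and $h$. Write
$$\mu=E\varepsilon,\qquad\gamma=E\varepsilon^3,\qquad M(z)=Ee^{zS}.$$

**Lemma 1.** Fix $H'$. On the disc $|z|\le H'n^{-1/4}$ we have $M=e^\Lambda$, with $\Lambda$ analytic and $\Lambda(0)=0$. With $r=|z|+\theta$,
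$$\Lambda^{(j)}(z)=nK^{(j)}(z)+O(nr^{4-j}),\qquad j=0,1,2,3,$$
where
$$K(z)=v(1+2\rho vz)\Big(\frac{z^2}2-hz\Big)+\frac{\gamma^2z^3}{6(1-\rho^3)}.$$

*Proof.* It suffices to treat $j=0$. The other cases follow by enlarging $H'$ and using Cauchy's estimate on a circle of radius $r$.

*Step 1: the tilted laws of $X_k$ are bounded.* The interval $I=\{|x|\le b/(1-|\rho|)\}$ contains $X_1$ and is preserved by $x\mapsto\rho x+\varepsilon$. On $C^1(I)$ use the norm
$$\|f\|=|f(0)|+\sup_I\frac{|f'(x)|}{(1+|x|)^3},$$
so that $|f(x)|\le\|f\|(1+|x|)^4$. Let $g(x)=e^{zx\varepsilon-zhx^2}$ and define
$$Tf(x)=Ef(\rho x+\varepsilon),\qquad Lf(x)=E[g(x)f(\rho x+\varepsilon)].$$
Since $rb^2=O(1)$,
$$|g^{(j)}(x)|\le Cr^j(1+|\varepsilon|)^j\qquad(x\in I,\ 0\le j\le4).\tag{6}$$
Differentiating under the expectation gives
$$\|T^k\|\le C,\qquad\|T^kf-T^kf(0)\|\le Cq^k\|f\|,\qquad\|L-T\|\le Crb=O(n^{-1/8}).\tag{7}$$
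For the last bound, note that $(L-T)f$ vanishes at $0$ and has derivative at most $Cr\|f\|(1+|x|)^4$ in modulus.

Let $S_k=\frac u2X_1^2+\sum_{i=2}^k(X_{i-1}\varepsilon_i-hX_{i-1}^2)$, and set
$$\ell_k(f)=\frac{E[e^{zS_k}f(X_k)]}{Ee^{zS_k}},\qquad\lambda_k=\ell_k(L1)=\frac{Ee^{zS_{k+1}}}{Ee^{zS_k}}.$$
The Markov property gives $\lambda_k\ell_{k+1}=\ell_kL$. We show by induction that the $\ell_k$ are well defined and uniformly bounded.

First, $Ee^{zS_1}=1+zuv/2+O(r^2)$, and $\|\ell_1T^k\|\le C_0$ for all $k$. Suppose $\|\ell_j\|\le2C_0$ for all $j\le k$. Then $\lambda_j=1+O(n^{-1/8})\ne0$, so $\ell_{k+1}$ is defined. The functional $e_j=\ell_{j+1}-\ell_jT$ has norm $O(n^{-1/8})$ and vanishes on constants. By (7),
$$\|\ell_{k+1}\|=\Big\|\ell_1T^k+\sum_{j\le k}e_jT^{k-j}\Big\|\le C_0+O(n^{-1/8})\le2C_0.$$

*Step 2: three moments determine $\lambda_k$.* By (6), if $g$ is replaced by its Taylor polynomial of degree $j-1$ at $x=0$, then $L(x^l)$ changes by $O(r^j)$ in norm, provided $j+l\le4$. We use $(j,l)=(4,0),(2,1),(2,2),(1,3)$.

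Write $\nu_l=\ell_k(x^l)$ and $\nu_l'=\ell_{k+1}(x^l)$, which are bounded by Step 1. Since $\mu=O(r^{3/2})$, the identity $\lambda_k\ell_{k+1}=\ell_kL$ gives
$$\begin{aligned}
\lambda_k&=1+z\mu\nu_1+(z^2/2-hz)\nu_2+\gamma z^3\nu_3/6+O(r^4)=1+O(r^2),\\
\nu_1'&=(\rho+z)\nu_1+O(r^{3/2}),\\
\nu_2'&=(\rho^2+2\rho z)\nu_2+1+O(r|\nu_1|+r^2),\\
\nu_3'&=\rho^3\nu_3+\gamma+O(|\nu_1|+r).
\end{aligned}$$
The three recursions have multipliers of modulus at most $|\rho|+o(1)<q$. Iterating them in turn,
$$\nu_1=O(r^{3/2}+q^k),\qquad\nu_2=v(1+2\rho vz)+O(r^2+q^k),\qquad\nu_3=\frac\gamma{1-\rho^3}+O(r+q^k).$$
Hence $\log\lambda_k=K(z)+O(r^4+r^2q^k)$.

*Step 3: the end terms cancel.* By (2),
$$M(z)=Ee^{zS_1}\cdot\lambda_1\cdots\lambda_{n-1}\cdot\ell_n(e^{-zux^2/2}).$$
In norm, $e^{-zux^2/2}=1-zux^2/2+O(r^2)$. So the last factor is $1-zuv/2+O(r^2)$, and its product with the first is $1+O(r^2)$. Every factor is analytic and close to $1$. Add their principal logarithms and use $r^2\le nr^4$. ∎

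**Lemma 2.** If $0\le\sigma\le\theta$ and $n^{-1/4}\le|t|\le\sqrt n$, then $|M(\sigma+it)|\le Cn^{-2}M(\sigma)$.

*Proof.* Let $d=\lceil\log^2n\rceil$, and delete from (3) the terms with $j-i\ge d-1$. This changes $S$ by at most $n^{-3}$, and so changes $M(\sigma)$ and $M(\sigma+it)$ by $O(n^{-2})M(\sigma)$. It suffices to treat the shortened form.

Select the pairs $(\varepsilon_j,\varepsilon_{j+1})$ with $j\le n/2$ a multiple of $d$, and condition on all other innovations. The form becomes a constant plus a sum of independent terms
$$s_j=a_{j,j+1}\varepsilon_j\varepsilon_{j+1}+f_j(\varepsilon_j)+\tilde f_j(\varepsilon_{j+1}),\qquad|s_j|\le Cb^2.$$
Two applications of the Cauchy–Schwarz inequality eliminate $f_j$ and $\tilde f_j$ and give
$$|Ee^{its_j}|^4\le\chi(a_{j,j+1}t)\le1-cn^{-1/2}.$$
Since $\sigma b^2=O(1)$, we have $0<c_0\le e^{\sigma s_j}\le C$. Therefore
$$|Ee^{(\sigma+it)s_j}|\le E(e^{\sigma s_j}-c_0)+c_0|Ee^{its_j}|\le(1-c'n^{-1/2})Ee^{\sigma s_j}.$$
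Multiply over the $\lfloor n/(2d)\rfloor$ pairs and remove the conditioning. The factor gained is at most $e^{-c\sqrt n/d}\le n^{-2}$. ∎

## 3. Comparing the two tails

For $\sigma\in\{0,\theta\}$, define the probability measure $dQ_\sigma=e^{\sigma S}dP/M(\sigma)$.

**Proposition 3.** Let $G$ be admissible.

1. Under $Q_\sigma$, the law of $S$ is within $Cn^{-1/2}$ in $d_K$ of $N(\Lambda'(\sigma),\Lambda''(\sigma))$.
2. $P_G(S>0)\ge cM(\theta)/(\theta\sqrt n)$.
3. If $G^*$ is also admissible and $|\gamma^*-\gamma|\le An^{-1/2}$, then $P_{G^*}(S>0)/P_G(S>0)=1+O(n\theta^4)$.

*Proof.* Under $Q_\sigma$, $S$ has characteristic function $\psi(t)=M(\sigma+it)/M(\sigma)$. By Lemma 1, $\Lambda''(\sigma)\sim nv$ and
$$\log\psi(t)=it\Lambda'(\sigma)-t^2\Lambda''(\sigma)/2+O(n|t|^3)\qquad(|t|\le n^{-1/4}).\tag{8}$$
Together with Lemma 2, this gives
$$|\psi(t)|\le e^{-nt^2/4}\quad(|t|\le n^{-1/4}),\qquad|\psi(t)|\le Cn^{-2}\quad(n^{-1/4}\le|t|\le\sqrt n).\tag{9}$$

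Any two laws whose characteristic functions $\psi_1,\psi_2$ satisfy (9) obey
$$d_K\le C\int_{|t|\le n^{-1/4}}\frac{|\psi_1(t)-\psi_2(t)|}{|t|}\,dt+\frac Cn.\tag{10}$$
To see this, compare each of them with the law whose characteristic function is $\psi_2(t)(1-|t|/\sqrt n)_+$. That law has a continuous density bounded by $Cn^{-1/2}$, so Esseen's inequality with $N=\sqrt n$ gives (10).

Part 1 follows from (8) and (10), because $\int nt^2e^{-nt^2/4}dt=O(n^{-1/2})$.

Now take $\sigma=\theta$ and write
$$P_G(S>0)=M(\theta)J,\qquad J=E_{Q_\theta}[e^{-\theta S};S>0].$$
Lemma 1 gives $\Lambda'(\theta)=nv(\theta-h)+O(n\theta^2)=O(\sqrt n)$. Hence the normal density in part 1 is at least $cn^{-1/2}$ on $[0,1/\theta]\subset[0,\sqrt n]$. As $\theta\to0$,
$$J\ge e^{-1}Q_\theta(0<S\le1/\theta)\ge\frac c{\theta\sqrt n}-\frac C{\sqrt n}\ge\frac{c'}{\theta\sqrt n}.$$
This proves part 2.

For part 3, let $D=\Lambda^*-\Lambda$. Since $|\gamma^*-\gamma|\le Ar$, Lemma 1 gives $D=O(nr^4)$ and $D'=O(nr^3)$. Thus $M^*(\theta)/M(\theta)=1+O(n\theta^4)$. Also, for $|t|\le n^{-1/4}$,
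$$|\psi^*(t)-\psi(t)|=|\psi(t)|\,|e^{D(\theta+it)-D(\theta)}-1|\le Cn|t|(\theta+|t|)^3e^{-nt^2/4}.$$
By (10), the two tilted laws are within $C\sqrt n\,\theta^3$ in $d_K$. The function $e^{-\theta y}1_{y>0}$ has total variation $2$, so
$$|J^*-J|\le C\sqrt n\,\theta^3\le Cn\theta^4J.\qquad∎$$

**Proof of Theorem 1.** The claims about $P(\mathcal T)$ follow from $P(\mathcal T^c)\le nP(|\varepsilon_1|>\beta n^{1/8})$. In particular, $\max_i|\varepsilon_i|=o_P(n^{1/8})$.

Given $\mathcal T$, the innovations are i.i.d. with law $F$ conditioned on $[-\beta n^{1/8},\beta n^{1/8}]$. This conditioning changes the $j$th moment by $o(n^{-(8-j)/8})$ for $j\le8$. Let $G$ be the conditioned law rescaled to have second moment $1$; rescaling does not affect $R$. Let $G^*$ be the bootstrap law.

The first three sample moments have errors $O_P(n^{-1/2})$, and the eighth sample moment is $O_P(1)$. So, with arbitrarily high probability for large $A$, both laws satisfy (4) and $|\gamma^*-\gamma|\le An^{-1/2}$.

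It remains to check (5). Let $Z=(\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)$. Under either law, $EZ^2\to4$ and $EZ^4$ is bounded. Hence $\chi(t)\le1-t^2$ on a fixed interval $|t|\le t_0$.

Under $F$, $Z$ has a density, so $\sup_{|t|\ge t_0/2}\chi_F(t)<1$. Centering does not affect $\chi$, and both scale factors tend to $1$. It therefore suffices to show that, before rescaling, $\chi-\chi_F\to0$ uniformly on $|t|\le2n$, in probability.

For the conditioned law this follows from convergence in total variation. The empirical $\chi(t)$ has mean $\chi_F(t)+O(1/n)$, and it changes by $O(1/n)$ when one residual changes. Apply the bounded differences inequality on a grid of mesh $1/n$. Between grid points, use that $\chi-\chi_F$ has Lipschitz constant $O_P(1)$.

Thus (5) holds after enlarging $A$. Admissibility does not involve $h$, so Proposition 3(3) proves the theorem uniformly in $h$. ∎

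## 4. The original conditioning event

**Lemma 4.** Let $G$ be admissible with $E|\varepsilon|^9\le A$. For fixed $\eta>0$, $j\in\{2,8\}$ and $\sigma\in\{0,\theta\}$,
$$Q_\sigma(|Y_j-\pi_j(G)|>\eta)\le C_\eta\,E\varepsilon^{16}/n.$$

*Proof.* By (3), the terms of $\sigma S$ involving two consecutive innovations $x,y$ total $O(n^{-1/8}(|x|+|y|))=O(1)$. So under $Q_\sigma$, their conditional density given the other innovations, relative to $G\otimes G$, is bounded and equals $1+O(n^{-1/8}(1+|x|+|y|))$. By averaging, the same holds given only the past. In particular, $E_{Q_\sigma}X_k^{16}\le CE\varepsilon^{16}$.

On polynomials, $1-T^2$ is triangular, with diagonal entry $1-\rho^{2l}$ in degree $l\ge1$. Hence there is a polynomial $f$ of degree $j$, with bounded coefficients, such that $f-T^2f=x^j-\pi_j(G)$. Then
$$E_{Q_\sigma}[f(X_{2i+1})\mid\varepsilon_1,\dots,\varepsilon_{2i-1}]=f(X_{2i-1})-X_{2i-1}^j+\pi_j(G)+O\big(n^{-1/8}(1+X_{2i-1}^8)\big).$$
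Summing over $i$ gives
$$Y_j-\pi_j(G)=N_j+O\big(n^{-1/8}(1+Y_8)\big),$$
where $(m+1)N_j$ is a martingale sum plus end terms. Thus $E_{Q_\sigma}N_j^2\le CE\varepsilon^{16}/n$. Apply Chebyshev's inequality, first for $j=8$ and then for $j=2$. ∎

**Proof of Theorem 2.** The ergodic theorem gives $P(\mathcal E)\to1$. Now assume sixteen moments, and take $G,G^*$ from the proof of Theorem 1 with $\beta=1$.

For both laws, the first eight moments converge to those of $F$ and the sixteenth is $O_P(1)$. Also, the scale factor $s$ used to define $G$ tends to $1$. So Lemma 4 gives $Q_\sigma(\mathcal E^c)=O(1/n)$, with $O_P$ for the bootstrap. Taking $\sigma=0$ and adding $P(\mathcal T^c)$ gives $P(\mathcal E^c)=O(1/n)$. Taking $\sigma=\theta$ and using Proposition 3(2) gives
$$P(S>0,\mathcal E^c\mid\mathcal T)\le M(\theta)Q_\theta(\mathcal E^c)\le C\theta n^{-1/2}P(S>0\mid\mathcal T),$$
and likewise for the bootstrap. Here $\theta n^{-1/2}\le n\theta^4$ and $\theta n^{-1/2}\to0$. So (1) follows from Theorem 1 and Proposition 3(2) once we show
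$$P(S>0,\mathcal E,\mathcal T^c)\le CM(\theta)/n.\tag{11}$$

In case (c), $P(\mathcal T^c)=0$. In the other cases, put $b=n^{1/8}$ and $\mathcal J=\{i:|\varepsilon_i|>b\}$. Replace the innovations indexed by $\mathcal J$ by fresh draws from the conditioned law, and mark the resulting quantities with primes. The primed sample is i.i.d. from that law and is independent of $(\varepsilon_i1_{|\varepsilon_i|>b})_i$. We claim that on $\mathcal E$,
$$S\le S'+Cb\sum_{i\in\mathcal J}\omega_i,\tag{12}$$
where $\omega_i=b$ in case (a) and $\omega_i=|\varepsilon_i|$ in case (b).

On $\mathcal E$, all odd-indexed $X_i$ and all $X_i'$ are $O(b)$. In case (b), each product $X_{i-1}X_i$ has an odd-indexed factor, and $-uX_i^2\le-uX_i'^2$. This gives (12).

In case (a), $S$ is a concave quadratic in each $X_{2i}$, maximized at $(X_{2i-1}+X_{2i+1})/(2u)=O(b)$. So clipping the even coordinates to $[-C_1b,C_1b]$, for large $C_1$, can only increase $S$. With $\Delta_i=X_i-X_i'$, it follows that
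$$S\le S'+Cb\sum_i\min(b,|\Delta_i|).$$
Now $\Delta_i$ vanishes before the first element of $\mathcal J$, equals $\rho\Delta_{i-1}$ for $i\notin\mathcal J$, and is $O(b)$ for odd $i$. Each element of $\mathcal J$ therefore contributes $O(b)$ to the sum. This proves (12).

In both cases $\tau:=E[e^{C\theta b\omega_1};|\varepsilon_1|>b]=O(n^{-2})$. Hence
$$P(S>0,\mathcal E,\mathcal T^c)\le E[e^{\theta S/s^2};\mathcal E,\mathcal J\ne\emptyset]\le M(\theta)\{(1+\tau)^n-1\},$$
which gives (11). ∎

## 5. Counterexamples: proof of Theorem 3

### 5.1. The case $\rho=0$

Take $u=n^{-2/5}$, so that (1) claims an error $O_P(n^{-3/5})$. For Student errors, the event
$$n^{1/9}\le\varepsilon_1\le2n^{1/9},\qquad\sqrt n\le\varepsilon_2\le2\sqrt n,\qquad0\le\varepsilon_3\le1$$
has probability at least $n^{-C}$. Given this event, with probability tending to one, $\mathcal E$ holds, the numerator of $R$ exceeds $n^{11/18}/2$, and the denominator is below $6n$. Then $R>n^{-7/18}/12>u$. Thus $P(R>u\mid\mathcal E)\ge n^{-C}/2$.

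On the other hand, Lemma 1 gives $P^*(R^*>u)\le M^*(\theta)\le\exp(-n^{1/5}/4)$ with probability tending to one. Lemma 4 gives $P^*(\mathcal E^*)\to1$ in probability, since $E^*\varepsilon^{16}\le b^7E^*|\varepsilon|^9=o_P(n)$. So the ratio in (1) tends to $0$.

### 5.2. The case $0<\rho<1$

Here conditioning on $\mathcal E$ creates a bias that the bootstrap does not see. Take $u=\rho$.

**The law.** Put $a_1=2$, $d_k=a_{k-1}^3$ and $a_k=e^{d_k}$. Let
$$\varepsilon=U+\sum_{k\ge2}(d_k\delta^{(k)}+a_k\alpha^{(k)}),$$
with independent symmetric summands. The variables $\delta^{(k)}$ and $\alpha^{(k)}$ take values in $\{0,\pm1\}$ and are nonzero with probabilities $d_k^{-16}$ and $a_k^{-12}$. The variable $U$ is uniform, with its width chosen so that $E\varepsilon^2=1$. Minkowski's inequality gives $E|\varepsilon|^{11}<\infty$.

For large $k$, write $a=a_k$, $d=d_k$ and $\kappa=1/(1-\rho^{16})$. Choose $n=2m+1$ so that
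$$(m+1)(c_8-\pi_8(F))=\kappa(a^8+4\rho da^7)+O(1).$$
Then $n\asymp a^8$ and $d\asymp\log n$.

Let $\xi_i$ be the part of $\varepsilon_i$ preceding the term $a_k\alpha_i^{(k)}$. Then $\xi_i=\xi_i'+d\delta_i$, where $\delta_i=\delta_i^{(k)}$, $|\xi_i'|\le2d^{1/3}$, and $E\xi_i^{16}\le Cd^{4/3}$. Call a nonzero $\varepsilon_i-\xi_i$ a *jump*.

Let $V=(m+1)Y_8$, and use a superscript $0$ for quantities built from the $\xi_i$. The first eight moments of $\xi$ and $\varepsilon$ differ by $O(a^{-4})$, so
$$y:=(m+1)c_8-EV^0=\kappa(a^8+4\rho da^7)+O(\sqrt n).$$
The Efron–Stein inequality gives $E|V^0-EV^0|\le C\sqrt n\,d^{2/3}$. By bounded differences, outside an event of probability $O(n^{-2})$,
$$|V^0-EV^0|\le n^{2/3},\qquad Y_2^0=v+o(1).\tag{13}$$

**Reduction to one jump.** A jump occurs with probability $O(n^{-1/2})$. Outside an event of probability $O(1/n)$, there is at most one jump, it equals $\pm a$, and its position $j$ is more than $d^2$ from both ends.

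Assume (13). If there is no jump, $\mathcal E$ holds. A single jump changes $Y_2$ by $o(1)$. If $j$ is even, it adds only $(\rho^8\kappa+o(1))a^8$ to $V$, so $\mathcal E$ still holds.

By symmetry, it remains to condition on a single jump $+a$ at an odd $j$. Then
$$Z:=V-V^0=\sum_{i\ge j,\ i\text{ odd}}\{(X_i^0+a\rho^{i-j})^8-(X_i^0)^8\}=\kappa a^8+8a^7(W+o(1)).$$
Here $W=\sum_lw_l\xi_l$, with $0\le w_l\le C\rho^{|l-j|}$ and $w_{j-1}\to\rho\kappa$. The variable $Z$ is nondecreasing in every $\xi_l$, and $\partial Z/\partial\xi_j\ge a^7$.

Let $\tilde Z$ be $Z$ with $\xi_l$ set to zero outside the window $|l-j|\le d^2$. Then $|Z-\tilde Z|\le1$. Put $\mathcal A=\{\tilde Z\ge y\}$. In terms of $W$, the threshold defining $\mathcal A$ is $\rho\kappa d/2+o(1)$.

**The event $\mathcal A$ favours $S>0$.** By (2),
$$S=S^0+aB+O(1),\qquad B=\sum_{0<|l-j|\le d^2}\rho^{|l-j|-1}\xi_l.$$
The law of $\xi$ tends to $F$ in total variation and is admissible after rescaling. Since $ES^0=0$, Proposition 3(1) puts $S^0$ within $Cn^{-1/2}$ of $N(0,s_n^2)$, with $s_n^2\asymp n$. The window affects $S^0$ by only $O(d^4)$. Therefore
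$$P(S>0\mid\text{window})=\frac12+\frac{aB}{s_n\sqrt{2\pi}}+O(d^4n^{-1/2}).$$

By monotonicity, each $\xi_l$ and each $\xi_l'$ has nonnegative covariance with $1_{\mathcal A}$. Also $P(\mathcal A\mid\delta_{j-1}=1)\to1$ and $P(\mathcal A\mid\delta_{j-1}=-1)\to0$, since the rest of $W$ is centered with bounded variance. Hence $E[B1_{\mathcal A}]\ge dE[\delta_{j-1}1_{\mathcal A}]\ge d^{-15}/3$, and
$$E[(1_{S>0}-\tfrac12)1_{\mathcal A}]\ge cn^{-3/8}d^{-15}.\tag{14}$$

**The event $\mathcal A$ is close to $\mathcal E^c$.** Under (13), on their symmetric difference we have $|Z-y|\le|V^0-EV^0|+1$, and so $W\ge\rho\kappa d/3$. For a large constant $l_0$, this forces the event
$$\mathcal D=\{\delta_l\ne0\text{ for some }|l-j|\le l_0\},\qquad P(\mathcal D)=O(d^{-16}).$$
Let $V'$ be the function $V^0-EV^0$ evaluated with $\xi_l=0$ for $|l-j|\le l_0$. This changes its value by $O(d^8)$, and $V'$, $\mathcal D$ and $U_j$ are independent. Integrating first over $U_j$ gives
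$$P(\mathcal A\,\triangle\,\mathcal E^c)\le Ca^{-7}(E|V'|+d^8)P(\mathcal D)+O(n^{-2})\le Cn^{-3/8}d^{-15-1/3}.$$
So (14) also holds with $\mathcal E^c$ in place of $\mathcal A$.

**Conclusion.** Remove the conditioning by summing over the odd positions $j$, each of which has probability of order $n^{-3/2}$. We have $P(\mathcal E^c)=O(n^{-1/2})$ and $P(S>0)=\frac12+O(n^{-1/2})$. Therefore
$$P(S>0)-P(S>0\mid\mathcal E)=\frac{\operatorname{Cov}(1_{S>0},1_{\mathcal E^c})}{P(\mathcal E)}\ge cn^{-7/8}d^{-15}.$$

Apply Theorem 1 with $\beta$ so large that $\beta n^{1/8}\ge2a$ along this sequence of $n$. Then $P(\mathcal T^c)=O(1/n)$, so $P^*(S^*>0)=P(S>0)+O_P(1/n)$. With probability tending to one the data contain no jump, so Lemma 4 gives $P^*(\mathcal E^*)=1-O_P(d^{16}/n)$.

Thus, along this sequence and with probability tending to one, the ratio in (1) exceeds $1+cn^{-7/8}(\log n)^{-15}$. It is not $1+O_P(1/n)$. ∎
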